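\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{Slopes and Growth Rates in Sandpiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Fey, Levine and
Peres that bounds the set of toppled sites when $n$ particles are added to
a constant background of height $d\le h\le 2d-2$ in $\Z^d$. The proof
estimates the slope of the odometer across a single step, once from below
and once from above. It also improves the constant in every dimension: on
background height $2$ in $\Z^2$, the bound on the radius drops from about
$1.13\sqrt n$ to $(1+o(1))\sqrt n$.
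\end{abstract}

\maketitle

\section{Introduction}

Place $h$ particles at each site of $\Z^d$, where $d\ge2$, and $n$ more at
the origin $o$. We denote this configuration by $\overline h+n\delta_o$. A
site holding $2d$ or more particles may \emph{topple}, passing one
particle to each of its $2d$ neighbors. A sequence of topplings is
\emph{legal} if each of them obeys this rule, and a configuration
\emph{stabilizes} if it has no infinite legal sequence. Let $T_n$ be the
set of sites that topple in some finite legal sequence. (By the abelian
property, which we will not need, this is the set of sites that topple
during any one stabilization.)

Fey, Levine and Peres \cite[Theorem~1.1]{FLP} showed that $T_n$ has
diameter $O(n^{1/d})$ for $d\le h\le 2d-2$, with an explicit constant.
Their proof modifies the background so as to reduce to the case $h=d-1$,
where it invokes the outer ball bound of Levine and Peres
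\cite[Theorem~4.1]{LP}. Much of the work lies in that bound. It requires
the asymptotic expansion of the lattice Green's function, a series of
estimates for a radial comparison function, an averaging of the odometer
over boxes, and a further induction supplied in \cite[Section~3.1]{FLP}.
Tyomkyn \cite{Tyomkyn} later found a short argument for the order of
magnitude, based on a theorem of Fey-den Boer and Redig \cite{FR} that
$T_n$ contains a diamond. It gives radius $(4+o(1))\sqrt n$ for $d=h=2$
and an unspecified constant in higher dimensions, so it does not recover
the theorem of \cite{FLP}.

Here we prove the full theorem directly from the toppling rule. Let
$Q_r=[-r,r]^d\cap\Z^d$, let $\omega_d$ be the volume of the Euclidean unit
ball in $\R^d$, and set
\[
  \kappa_d=\frac1{(2\pi)^{d-1}}\int_{\R^{d-1}}\frac{d\xi}{2\cosh|\xi|}.
\]

\begin{theorem}\label{main}
Let $h$ be an integer with $d\le h\le 2d-2$, and let $\epsilon>0$. If $n$
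is large enough, then $\overline h+n\delta_o$ stabilizes and
$T_n\subset Q_r$, where
\[
  r=\frac{d+\epsilon}{2d-1-h}\,(\kappa_d\,n)^{1/d}.
\]
Moreover $\kappa_d<2/(d\omega_d)\le1/\omega_d$, so the same holds with
\[
  r=\frac{d+\epsilon}{2d-1-h}\left(\frac n{\omega_d}\right)^{1/d}.
\]
\end{theorem}

The second bound is \cite[Theorem~1.1]{FLP}. Since $\kappa_2=1/4$, the
first gives radius $(1+o(1))\sqrt n$ when $d=h=2$, in place of
$(2/\sqrt\pi+o(1))\sqrt n$. The simulations of Wilson reported in
\cite{FLP} suggest that the truth is near $0.75\sqrt n$.

The idea is to ask how much the maximal number of topplings drops between
$|x_1|=k-1$ and $|x_1|=k$. If topplings reach distance $R$, the drop is at
least $(2d-1-h)(R-k)$. On the other hand, a comparison inside the slab
$|x_1|<k$ shows that it is at most about $(h-d)k+\kappa_d\,n/k^{d-1}$.
Hence, up to small errors,
\[
  (2d-1-h)R\le(d-1)k+\kappa_d\,n/k^{d-1},
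\]
and the right side equals $dk$ when $k^d=\kappa_d\,n$.

The argument consists of three short lemmas. It assumes no earlier result
on sandpiles, and from random walk it uses only optional stopping and
Fourier inversion. Changing one comparison function gives the following
sharpening of \cite[Theorem~1.2]{FLP} as well.

\begin{theorem}\label{grid}
Fix $m\ge1$ and $\epsilon>0$. Let $\sigma(x)=2d-2$ if some coordinate of
$x$ is divisible by $m$, and $\sigma(x)=2d-1$ otherwise. If $n$ is large
enough, then $\sigma+n\delta_o$ stabilizes, and all topplings occur in
$Q_r$, where $r=m(d+\epsilon)(\kappa_d\,n)^{1/d}$.
\end{theorem}

\section{Comparison Principles}\label{sec:comparison}

In this section we fix a configuration $\eta:\Z^d\to\{0,1,2,\ldots\}$ and
a finite, nonempty legal sequence of topplings started from $\eta$. Let
$u_t(x)$ count the topplings of $x$ among the first $t$ steps. The
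\emph{odometer} $u(x)$ counts them in the whole sequence, and
$T=\{x:u(x)>0\}$. The configuration after $t$ steps is $\eta+\Delta u_t$,
where
\[
  \Delta f(x)=\sum_{y\sim x}\bigl(f(y)-f(x)\bigr).
\]

Our first lemma says that an odometer which reaches far must be steep. The
comparison with an integer-valued function of one coordinate comes from
\cite{FLP}, and the proof is a local form of the least action principle
established there. For $d=2$, Kalinin \cite[Section~2]{Kalinin} uses the
same comparison function (a parabola, when the $a_j$ are equal) to bound
the values of the odometer along an axis. We need its slope.

\begin{lemma}\label{steep}
Let $a_1,a_2,\ldots$ be nonnegative integers such that
$\eta(x)\le2d-1-a_j$ whenever $|x_1|=j\ge1$. Let
$R=\max\{|x_1|:x\in T\}$, let $1\le k\le R$, and let
$M=\max\{u(x):|x_1|\ge k\}$. Then some site $z$ with $|z_1|=k-1$ satisfies
\[
  u(z)\ge M+a_k+\cdots+a_R.
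\]
\end{lemma}

\begin{proof}
For $j\ge0$ let $g(j)=\sum_{j<i\le R}(i-j)a_i$, so that
$g(j-1)-g(j)=\sum_{j\le i\le R}a_i$. The function $\gamma(x)=g(|x_1|)$ is
nonnegative and integer-valued, and $\Delta\gamma(x)\le a_j$ when
$|x_1|=j\ge1$.

Let $\mu$ be the maximum of $u-\gamma$ on $H=\{x:|x_1|\ge k-1\}$. We have
$\mu\ge1$ because $g(R)=0$, and $\mu\ge M-g(k)$ because $g$ is
nonincreasing. Let $t+1$ be the first time at which $u_{t+1}-\gamma$ takes
the value $\mu$ on $H$, and let $z\in H$ be the site that topples at that
step. Then $u_t-\gamma\le\mu-1$ on $H$, with equality at $z$.

If $|z_1|=j\ge k$, then all neighbors of $z$ lie in $H$, so
\[
  \eta(z)+\Delta u_t(z)\le\eta(z)+\Delta\gamma(z)\le2d-1,
\]
and the toppling was not legal. Hence $|z_1|=k-1$, and
$u(z)=\mu+g(k-1)\ge M+g(k-1)-g(k)$.
\end{proof}

The second lemma compares $u$ with a \emph{real-valued} function. We pay
for dropping integrality with the threshold $d-\epsilon$ in place of
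$2d-1$, and with a logarithmic error. The edge count \eqref{edges} in the
proof is due to Le Borgne and Rossin \cite{LBR}, and Levine and Peres
\cite{LP} apply it to boxes. We apply it instead to level sets, in the
manner of the De~Giorgi--Stampacchia proof of the maximum principle
\cite{Stampacchia}.

\begin{lemma}\label{maxprinciple}
Let $0<\epsilon\le1$ and $\phi:\Z^d\to[0,\infty)$. Suppose that
$\eta+\Delta\phi\le d-\epsilon$ at every site where $u>\phi$. Then
\[
  u\le\phi+1+\frac d\epsilon\log|T|.
\]
\end{lemma}

\begin{proof}
Let $v=u-\phi$ and $A_s=\{x:v(x)>s\}$. Since $\phi\ge0$, we have
$A_s\subset T$ for $s\ge0$. Fix $s\ge1/2$, and let $E$ be the set of pairs
$(x,y)$ of neighbors with $x\in A_s$ and $y\notin A_s$.

There are $d|A_s|-|E|/2$ edges with both endpoints in $A_s$. Along each of
them, the endpoint that finishes toppling first receives a particle after
its last toppling. Heights are never negative, so
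\begin{equation}\label{edges}
  \sum_{x\in A_s}(\eta+\Delta u)(x)\ge d|A_s|-\tfrac12|E|.
\end{equation}
Subtract the inequality $\eta+\Delta\phi\le d-\epsilon$, summed over
$A_s$. In the sum of $\Delta v$ the internal edges cancel, leaving
\[
  \epsilon|A_s|\le\sum_{(x,y)\in E}\left(\tfrac12+v(y)-v(x)\right).
\]
Each term on the right is less than $1/2$, and is negative unless
$y\in A_{s-1/2}\setminus A_s$. Each $y$ occurs in at most $2d$ terms.
Therefore $\epsilon|A_s|\le d\,(|A_{s-1/2}|-|A_s|)$, that is,
\[
  |A_{s-1/2}|\ge(1+\epsilon/d)\,|A_s|\ge e^{\epsilon/(2d)}|A_s|.
\]
Thus if $j\ge0$ is an integer and $A_{j/2}$ is nonempty, then
$|T|\ge|A_0|\ge e^{j\epsilon/(2d)}$. So $A_{j/2}$ is empty as soon as
$j/2>(d/\epsilon)\log|T|$, which proves the lemma.
\end{proof}

\section{Growth Rates}\label{sec:growth}

As in \cite{LP}, we take for $\phi$ a Green's function plus a quadratic.
We work in a slab rather than a ball, because the exit distribution of a
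slab is given by a classical exact formula.

\subsection{The Green's Function of a Slab}

Fix an integer $k\ge1$. Let $(X_t)$ be simple random walk from $o$, and
let $\tau$ be its exit time from the slab $D=\{x:|x_1|<k\}$. Note that
$\EE\tau<\infty$. Define
\[
  G(x)=\frac1{2d}\,\EE\,\#\{0\le t<\tau:X_t=x\}.
\]
Then $G\ge0$, $G$ vanishes off $D$, and $\Delta G=-\delta_o$ on $D$.

\begin{lemma}\label{green}
As $k\to\infty$,
\[
  \sup_{|z_1|=k-1}G(z)\le(\kappa_d+o(1))\,k^{1-d}.
\]
Moreover, $\kappa_d<2/(d\omega_d)$.
\end{lemma}

\begin{proof}
Write $X_\tau=(\pm k,Y)$ with $Y\in\Z^{d-1}$. The walk can exit at $(k,y)$
only by a step from $(k-1,y)$, so $G(k-1,y)=\PP(X_\tau=(k,y))$. By
symmetry,
\[
  G(\pm(k-1),y)=\tfrac12\PP(Y=y).
\]
For $\xi\in[-\pi,\pi]^{d-1}$ define $\lambda=\lambda(\xi)\ge0$ by
$\cosh\lambda-1=\sum_j(1-\cos\xi_j)$. The function
$(x_1,y)\mapsto\cosh(\lambda x_1)e^{i\xi\cdot y}$ has zero Laplacian and
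is bounded for $|x_1|\le k$. Optional stopping gives
$\EE e^{i\xi\cdot Y}=1/\cosh(k\lambda(\xi))$. By Fourier inversion and a
change of scale, for $|z_1|=k-1$ we have
\[
  k^{d-1}G(z)\le\frac1{(2\pi)^{d-1}}\int_{[-k\pi,k\pi]^{d-1}}
  \frac{d\xi}{2\cosh(k\lambda(\xi/k))}.
\]
The ratio $\lambda(\xi)/|\xi|$ tends to $1$ as $\xi\to0$, and is positive
and continuous elsewhere on $[-\pi,\pi]^{d-1}$, so it is bounded below by
some $c>0$. The integrand is therefore at most $e^{-c|\xi|}$, and the
right side tends to $\kappa_d$ by dominated convergence.

Finally, since $2\cosh t>e^t$,
\[
  \kappa_d<\frac1{(2\pi)^{d-1}}\int_{\R^{d-1}}e^{-|\xi|}\,d\xi
  =\frac{(d-1)!\,\omega_{d-1}}{(2\pi)^{d-1}}=\frac2{d\omega_d}.
\]
The last equality follows by induction from $\omega_0=1$, $\omega_1=2$ and
$\omega_d=2\pi\omega_{d-2}/d$.
\end{proof}

\subsection{High Backgrounds}

We now play the two bounds on the slope against each other.

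\begin{proof}[Proof of Theorem~\ref{main}]
Let $\eta=\overline h+n\delta_o$ and $a=2d-1-h$, so that $1\le a\le d-1$.
Fix $0<\epsilon<1$, and let $k=\lceil(\kappa_d\,n)^{1/d}\rceil$. Take any
finite, nonempty legal sequence, and let $R$ be the least integer with
$T\subset Q_R$. We claim that
\begin{equation}\label{claim}
  (1-\epsilon)\,aR\le(d+2\epsilon)\,k
\end{equation}
once $n$ exceeds a threshold depending only on $d$ and $\epsilon$.

This is clear if $R<k$, so assume $R\ge k$. After permuting the
coordinates, we may suppose that $|x_1|=R$ for some $x\in T$. Take $M$ and
$z$ from Lemma~\ref{steep}, with all $a_j=a$, and let
\[
  \phi(x)=M+nG(x)+\frac{h-d+\epsilon}2\,\max(k^2-x_1^2,\,0).
\]
Since $h\ge d$, we have $\phi\ge M\ge0$. In particular $u\le\phi$ off $D$,
while $\eta+\Delta\phi=d-\epsilon$ on $D$. Lemmas~\ref{steep}
and~\ref{maxprinciple}, together with $|T|\le(2R+1)^d$, now give
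\begin{align*}
  a(R-k+1)&\le u(z)-M\\
  &\le nG(z)+(h-d+\epsilon)k+1+\frac{d^2}\epsilon\log(2R+1).
\end{align*}
Since $a+h-d=d-1$ and $a\ge1$, it follows that
\[
  aR\le(d-1+\epsilon)k+nG(z)+\frac{d^2}\epsilon\log(2R+1).
\]
For large $n$ we have $nG(z)\le(1+\epsilon)k$, by Lemma~\ref{green} and
the inequality $\kappa_d\,n\le k^d$. Also, because $R\ge k$, the last term
is at most $\epsilon R\le\epsilon aR$ for large $n$. This proves
\eqref{claim}. As $\epsilon$ was arbitrary and
$k\sim(\kappa_d\,n)^{1/d}$, we conclude that $T_n\subset Q_r$ for large
$n$. The inequality for $\kappa_d$ was proved in Lemma~\ref{green}.

It remains to rule out an infinite legal sequence. Its topplings would all
lie in $Q_r$, so the number of particles in $Q_{r+1}$ would stay constant.
Among the sites that topple infinitely often, choose $x$ with $x_1$
maximal. Then $x+(1,0,\ldots,0)$ receives infinitely many particles and
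topples only finitely often, a contradiction.
\end{proof}

For the background of Theorem~\ref{grid}, only the quadratic term of
$\phi$ has to change.

\begin{proof}[Proof of Theorem~\ref{grid}]
Let $\eta=\sigma+n\delta_o$, and define $\epsilon$, $k$ and $R$ as before.
It suffices to show that $(1-\epsilon)R/m\le(d+2\epsilon)k$ for large $n$.
We may again assume that $R\ge k$ and that $R$ is attained in the first
coordinate. Let $a_j=1$ if $m$ divides $j$, and $a_j=0$ otherwise, so that
$\sigma(x)\le2d-1-a_{|x_1|}$. Take $M$ and $z$ from Lemma~\ref{steep}.

Let $q:\Z\to\R$ vanish for $|j|\ge k$ and have second difference
$-(d-1+\epsilon-a_{|j|})$ at each $j$ with $|j|<k$. Then $q$ is even, and
it is concave on $[-k,k]$, hence nonnegative. Summing its second
differences gives
\[
  q(k-1)=\frac12\sum_{|j|<k}(d-1+\epsilon-a_{|j|})
  \le(d-1+\epsilon)k-\sum_{j=1}^{k-1}a_j.
\]
The function $\phi(x)=M+nG(x)+q(x_1)$ is at least $M$ everywhere, and
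satisfies $\eta+\Delta\phi\le d-\epsilon$ on $D$. So the three lemmas give,
for large $n$,
\[
  \lfloor R/m\rfloor=\sum_{j=1}^Ra_j
  \le(d+2\epsilon)k+1+\frac{d^2}\epsilon\log(2R+1).
\]
Since $R\ge k$, we have $2+(d^2/\epsilon)\log(2R+1)\le\epsilon R/m$ for
large $n$, and the desired bound follows. Stabilization follows as in the
previous proof.
\end{proof}

\end{document}
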